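\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[unicode]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{constraint}{Constraint}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\e{{\varepsilon}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\T{{\mathbb T}}
\def\CC{{\mathcal C}}
\def\ii{{\rm i}}

\title[The normal form of the resonant NLS]{A short proof of the normal form theorem for the resonant Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give an elementary proof of the theorem of M.~Procesi and C.~Procesi on the reducible, block--diagonal normal form of the completely resonant non--linear Schr\"odinger equation. The main step consists in stretching one coordinate of the tangential sites and comparing powers of the stretching factor.
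\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
This paper contains a new proof of the main theorem of \cite{PP}, which concerns the equation
\begin{equation}\label{nls}
-\ii u_t+\Delta u=\kappa|u|^{2q}u+\partial_{\bar u}G(|u|^2),\qquad u=u(t,\varphi),\quad \varphi\in\T^n .
\end{equation}
The integers $n,q\ge1$ are arbitrary, and $G$ is real analytic and vanishes to order at least $q+2$ at the origin. After rescaling, \eqref{nls} is the Hamiltonian system for the Fourier coefficients $u_k$ defined by $H=K+W+H_G$, where $H_G$ is the mean of $G(|u|^2)$ over $\T^n$ and
\begin{equation}\label{Ham}
K=\sum_{k\in\Z^n}|k|^2u_k\bar u_k,\qquad
W=\sum_{k_1-k_2+\dots-k_{2q+2}=0}u_{k_1}\bar u_{k_2}\cdots u_{k_{2q+1}}\bar u_{k_{2q+2}} .
\end{equation}
The opposite sign in front of $W$ is treated in the same way.

\subsection{Preliminaries}
One excites a finite set $S=\{v_1,\dots,v_m\}\subset\Z^n$ of modes, the \emph{tangential sites}, and linearizes the resonant part of $H$ at the corresponding torus. The remaining modes are then coupled by terms which depend on the angles of the torus. These couplings are the edges of a graph $\Gamma_S$.

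Procesi and Procesi proved that, for generic $S$, the connected components of $\Gamma_S$ have at most $2n$ vertices, that all but finitely many have at most $n+1$, and that the angles can be removed by rotating each mode.

The difficulty is the following. Once a root is fixed in a component, every other vertex confines it to a hyperplane or a sphere of $\R^n$. One would like $n+1$ such conditions to be incompatible for generic $S$, but some of these systems are solvable for \emph{every} $S$. One has to show that the solution is then a point of $S$.

\subsection{The object of this paper}
We prove \cite[Theorem 1]{PP}, for all $n,q,m$ and with the same bounds. It is restated below as Theorem \ref{main}. No result of \cite{PP} is assumed.

In \cite[\S10, Appendices B, C]{PP} the difficulty is overcome by algebraic geometry. The solution given by Cramer's rule is shown to be a polynomial, using the irreducibility of determinantal varieties, a criterion for two of them to coincide, extension across codimension two, and the Zariski density of their real points. It is then identified through its equivariance under the orthogonal group.

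We use none of this. Every equation is a sum of $n$ terms, one for each coordinate of $\R^n$. If the first coordinate of all the sites is multiplied by $t$, the powers of $t$ separate the first term from the others. What is left is a problem in dimension one, which is solved at sight (Proposition \ref{key}).

There are two further simplifications. We work with a single graph and record mass, momentum and energy in the vector $(1,k,|k|^2)$. Then Lemma \ref{cone} alone gives the integrability and completeness of $S$ and the consistency of the rotations around all circuits. This replaces the Cayley graphs and the lifting arguments of \cite[\S\S5--8, Appendix A]{PP}. Finally, the twist condition is checked at one point, with no appeal to divisibility properties of multinomial coefficients.

\subsection{Related literature}
The general plan is that of \cite{PP}. From that paper come the graph, the equations of the root, Lemma \ref{color} with its proof (their Theorem 4), the statement of Proposition \ref{key} (their Theorem 5), the count which gives $2n$, and the change of variables \eqref{Psi}. Two remarks in our proof of Proposition \ref{key}, on the factorization of a diagonal quadratic form and on the signs of the entries of a red vector, have counterparts in their Appendix B. There they are applied after the solution is known to be a polynomial.

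The cubic equation in dimension one goes back to Kuksin and P\"oschel \cite{KP}. In dimension two, special tangential sites were used by Bourgain \cite{Bo} and by Geng, Xu and You \cite{GXY}. Wang \cite[\S\S2--3]{Wa} treats all $n$ and $q$ in a space--time Fourier setting; she analyzes systems of $n+1$ hyperplanes and obtains the bound $2n+2$ for the non--exceptional connected sets.

For $q=1$ the bound $2n$ was lowered to $n+1$ in \cite{PPN} by a long combinatorial argument, which we do not discuss. C.~Procesi has given a revised account of the whole theory in \cite{Pr}, again by means of Cayley graphs and determinantal varieties. The applications to KAM theory are in \cite{PP2,PP3}.

\subsection{Plan of the paper}
Sections \ref{formalism} and \ref{result} fix the notation and state the theorem. In Section \ref{nf} we expand the resonant Hamiltonian. In Section \ref{graph} we state Theorem \ref{comp}, on the components of $\Gamma_S$, which is proved in Sections \ref{equations} and \ref{over}. Section \ref{final} deduces Theorem \ref{main}. The four constraints on $S$ are introduced where they are needed.

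\section{Hamiltonian formalism}\label{formalism}
Fix $a>0$ and $p>n/2$. The sequences with finite norm
$$\|u\|^2=|u_0|^2+\sum_{k\in\Z^n}|u_k|^2e^{2a|k|}|k|^{2p}$$
form an algebra under convolution. We regard $u,\bar u$ as independent complex variables and write $|u_k|^2=u_k\bar u_k$. The norm of a pair is the larger of the two norms, and $B_\rho$ is the open ball of pairs of radius $\rho$. The symplectic form is $\ii\sum du_k\wedge d\bar u_k$, and the vector field $X_F$ has components $\{F,u_k\}=\ii\partial_{\bar u_k}F$, $\{F,\bar u_k\}=-\ii\partial_{u_k}F$. For $k\in\R^n$ we set
$$\hat k:=(1,k,|k|^2)\in\R^{n+2}.$$

\subsection{The Birkhoff step}
We recall this standard construction. The resonant part of $W$ is
\begin{equation}\label{Z}
Z:=\sum_{\hat k_1-\hat k_2+\dots-\hat k_{2q+2}=0}u_{k_1}\bar u_{k_2}\cdots u_{k_{2q+1}}\bar u_{k_{2q+2}} .
\end{equation}
Divide each monomial of $W-Z$ by $\ii(|k_1|^2-|k_2|^2+\dots-|k_{2q+2}|^2)$ and call the sum $\chi$, so that $\{\chi,K\}=Z-W$. The divisors have modulus at least $1$, so the algebra property bounds $X_\chi$, $X_Z$ and $X_W$ by $C\|(u,\bar u)\|^{2q+1}$.

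Fix $\epsilon_0$ such that the flow $\phi^t$ of $\chi$ maps $B_{\epsilon_0}$ into $B_{2\epsilon_0}$ for $0\le t\le1$, and $X_{H_G}$ is analytic and bounded on $B_{2\epsilon_0}$. Taylor's formula gives $H\circ\phi^1=K+Z+R$ with
$$R=\int_0^1\{\chi,(1-t)Z+tW\}\circ\phi^t\,dt+H_G\circ\phi^1 .$$
The field $X_R$ is analytic and bounded on $B_{\epsilon_0}$, and $R$ vanishes to order at least $2q+4$. Like $H$ and $\chi$, the function $R$ commutes with the mass $\sum|u_k|^2$ and the momentum $\sum k|u_k|^2$. In particular it is even.

We say that $F$ has \emph{order} $N$ if $F$ and $X_F$ are analytic on $B_{\epsilon_0}$ and $\|X_F\|\le C\|(u,\bar u)\|^{N-1}$ there. If $R_1$ is the homogeneous part of $R$ of degree $2q+4$, the Schwarz lemma gives
\begin{equation}\label{birk}
H\circ\phi^1=K+Z+R_1+R_2,
\end{equation}
where $Z,R_1,R_2$ have orders $2q+2$, $2q+4$, $2q+6$.

\subsection{Tangential and normal variables}
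By conservation of momentum we may restrict to the modes in the lattice ${\rm Span}(S)$. The \emph{normal sites} are the points of $S^c:={\rm Span}(S)\setminus S$. The final variables will be angles $x\in\C^m/2\pi\Z^m$, actions $y\in\C^m$ and $w=(z_k,\bar z_k)_{k\in S^c}$, with the form $dy\wedge dx+\ii\sum dz_k\wedge d\bar z_k$. The parameters $\xi$ and the variables range in
$$A_{\e^2}:=[\tfrac12\e^2,\e^2]^m,\qquad D(s,r):=\{|{\rm Im}\,x_i|<s,\ |y_i|\le r^2,\ \|w\|\le r\}.$$
With $V:=\max(1,|v_1|,\dots,|v_m|)$, we assume as in \cite{PP} that
\begin{equation}\label{param}
s>0,\qquad 0<r<\e/2,\qquad \sqrt{2m}\,V^pe^{s+aV}\e<\epsilon_0 .
\end{equation}
Vector fields are measured by
$$\|X_F\|_{s,r}:=r^{-2}|\partial_xF|+s^{-1}|\partial_yF|+r^{-1}\|\partial_wF\|.$$
The norm $\|X_F\|^\lambda_{s,r}$ is the supremum of this quantity on $A_{\e^2}\times D(s,r)$, plus $\lambda=\e^2$ times the corresponding Lipschitz constant of $X_F$ with respect to $\xi$.

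The \emph{matrix} $Q$ of a quadratic Hamiltonian $\mathcal Q(w)$ is defined by $\{\mathcal Q,w\}=\ii Qw$, with $w$ written as a column.

\section{The main result}\label{result}
\subsection{Genericity conditions}
We write $v=(v_1,\dots,v_m)$ for a variable point of $(\R^n)^m$, of which $S$ is a particular value. We say that $S$ \emph{avoids} a polynomial $P(v)$ if either $P$ is identically zero or $P(S)\ne0$.

We call $S$ \emph{generic} if it avoids the polynomials in Constraints \ref{c1}--\ref{c4} below. Each of them has rational coefficients and involves at most $4q(n+1)$ sites. Up to renaming the sites, they belong to a finite list which depends only on $n$ and $q$. This is genericity in the sense of \cite[\S3]{PP}. For each $m$, it holds for all $S\in\Z^{nm}$ outside an algebraic hypersurface.

\begin{theorem}[Procesi--Procesi]\label{main}
Let $S$ be generic, let $r,s,\e$ satisfy \eqref{param}, and let $\xi\in A_{\e^2}$. There is an analytic symplectic change of variables $\Phi_\xi:D(s,r)\to B_{2\epsilon_0}$ such that, up to an additive function of $\xi$,
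$$H\circ\Phi_\xi=(\omega(\xi),y)+\sum_{k\in S^c}\tilde\Omega_k|z_k|^2+\tilde{\mathcal Q}(\xi,w)+\tilde P(\xi,y,x,w),$$
with $\tilde{\mathcal Q}$ and $\tilde P$ analytic, and with the following properties.
\smallskip

\noindent i) {\bf Twist.} Each $\omega_i(\xi)-|v_i|^2$ is homogeneous of degree $q$, and $\xi\mapsto\omega(\xi)$ is a local diffeomorphism off a real algebraic hypersurface.
\smallskip

\noindent ii) {\bf Normal frequencies.} $\tilde\Omega_k=|k|^2+\sum_iL^{(i)}(k)|v_i|^2$, for integers $L^{(i)}(k)$ of modulus at most $4nq$.
\smallskip

\noindent iii) {\bf Constant coefficients.} The form $\tilde{\mathcal Q}$ is quadratic in $w$. Its matrix depends on $\xi$ alone, is homogeneous of degree $q$, and is block--diagonal, with blocks taken from a finite list. Every block has dimension at most $2n$. All but finitely many blocks are self--adjoint and have dimension at most $n+1$.
\smallskip

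\noindent iv) {\bf The perturbation.} For $\e^3<r<\e/2$, and with $C$ independent of $r$ and $\e$,
$$\|X_{\tilde P}\|^\lambda_{s,r}\le C(\e^{2q-1}r+\e^{2q+3}r^{-1}).$$
\end{theorem}
\begin{proof}See \S\ref{final}.\end{proof}

\begin{remark}
In \cite{PP} the map $\Phi_\xi$ is defined on the smaller set $D(s,r/2)$. The word ``local'' is absent from item i) there, but it appears in the corollary from which that item is deduced. A multiple of the mass is also subtracted there from $H$. The theorem holds with or without this subtraction, see Remark \ref{mass}.
\end{remark}

\section{The resonant Hamiltonian}\label{nf}
Let $e_1,\dots,e_m$ be the standard basis of $\Z^m$. For $c\in\Z^m$ put $|c|_1:=\sum_i|c_i|$ and
$$\eta(c):=\sum_ic_i,\qquad\pi(c):=\sum_ic_iv_i,\qquad \hat\pi(c):=\sum_ic_i\hat v_i=\Big(\eta(c),\pi(c),\sum_ic_i|v_i|^2\Big).$$
A family of vectors of $\Z^m$ is \emph{small} if all entries have modulus at most $8nq$ and the union of the supports has at most $4q(n+1)$ elements. For instance, a single vector with $|c|_1\le2q+4$ is small.

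\begin{constraint}\label{c1}
For every small $c$, the set $S$ avoids $|\pi(c)|^2-\eta(c)\sum_ic_i|v_i|^2$.
\end{constraint}

\begin{lemma}\label{cone}
A small vector $c$ is zero in each of the following cases:

i) $\eta(c)=0$ and $\pi(c)=0$;

ii) $\hat\pi(c)$ is a multiple of $\hat k$ for some $k\notin S$.
\end{lemma}
\begin{proof}
In both cases the polynomial of Constraint \ref{c1} vanishes at $S$, hence identically. Its mixed terms give $c_ic_j=0$ for $i\neq j$. So $c=c_ie_i$ for some $i$, and $\hat\pi(c)=c_i\hat v_i$. In case i), $c_i=\eta(c)=0$. In case ii), $c_i\ne0$ would give $k=v_i$.
\end{proof}

\begin{definition}
A vector $b\in\Z^m$ is \emph{black} if $\eta(b)=0$ and \emph{red} if $\eta(b)=-2$. In either case it is \emph{colored}, and its sign is $\sigma_b:=1+\eta(b)=\pm1$. An \emph{edge} is a colored vector $\ell$ with $|\ell|_1\le2q$. A \emph{resonant triple} $(h,k,\ell)$ consists of two normal sites and an edge such that
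\begin{equation}\label{triple}
\hat h+\hat\pi(\ell)=\sigma_\ell\,\hat k .
\end{equation}
\end{definition}

Write $u_{v_i}=\sqrt{I_i}\,e^{\ii x_i}$, $\bar u_{v_i}=\sqrt{I_i}\,e^{-\ii x_i}$, and $U=\sum_iu_{v_i}$, $\bar U=\sum_i\bar u_{v_i}$. The mean of $(U\bar U)^j$ over $x$ is
$$A_j(I):=\sum_{j_1+\dots+j_m=j}\binom{j}{j_1,\dots,j_m}^2I_1^{j_1}\cdots I_m^{j_m}.$$
Define $\gamma_\ell(I)$ by
$$(q+1)^2U^q\bar U^q+q(q+1)U^{q-1}\bar U^{q+1}=\sum_{\ell\in\Z^m}\gamma_\ell(I)e^{\ii(\ell,x)}.$$
The first summand contributes only black edges and the second only red edges. Each $\gamma_\ell$ is a real polynomial in the $\sqrt{I_i}$, homogeneous of degree $q$ in $I$. Moreover $\gamma_{-\ell}=\gamma_\ell$ for black $\ell$, and $\gamma_0=(q+1)^2A_q$.

\begin{proposition}\label{expand}
Up to monomials with at least three normal factors,
$$Z=A_{q+1}(I)+\sum_{\ell\ {\rm black}}\gamma_\ell\, e^{\ii(\ell,x)}u_h\bar u_k+\frac12\sum_{\ell\ {\rm red}}\gamma_\ell\big(e^{\ii(\ell,x)}u_hu_k+e^{-\ii(\ell,x)}\bar u_h\bar u_k\big),$$
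where the sums run over the resonant triples $(h,k,\ell)$.
\end{proposition}
\begin{proof}
The tangential factors of a monomial of \eqref{Z} carry a harmonic $e^{\ii(c,x)}$ with $|c|_1\le 2q+2$. If there is no normal factor, the resonance condition is $\hat\pi(c)=0$. By Lemma \ref{cone} this means $c=0$, and these monomials add up to $A_{q+1}$. With one normal factor the condition is $\hat\pi(c)=\pm\hat k$, which the same lemma excludes.

With two normal factors the condition is \eqref{triple}. There are $(q+1)^2$ choices for the positions of $u_h\bar u_k$, and the other factors then range over the monomials of $U^q\bar U^q$. There are $\binom{q+1}2$ choices for the positions of $u_hu_k$, with $U^{q-1}\bar U^{q+1}$ in place of $U^q\bar U^q$. The terms in $\bar u_h\bar u_k$ are the conjugates of the latter.
\end{proof}

\begin{lemma}\label{twist}
The Hessian determinant of $A_{q+1}$ is not identically zero.
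\end{lemma}
\begin{proof}
Put $\varkappa=q(q+1)$. Up to terms of degree at least $3$ in $I_2,\dots,I_m$,
$$A_{q+1}=I_1^{q+1}+(q+1)^2I_1^q\sum_{j>1}I_j+\varkappa^2I_1^{q-1}\Big(\frac14\sum_{j>1}I_j^2+\sum_{1<i<j}I_iI_j\Big).$$
Let $\mathbf 1$ be the column of $m-1$ ones. The Hessian at $I=e_1$ is $\varkappa$ times
\begin{equation}\label{hess}
\begin{pmatrix}1&(q+1)\mathbf 1^t\\(q+1)\mathbf 1&\varkappa\,\mathbf 1\mathbf 1^t-\frac\varkappa2\,{\rm Id}\end{pmatrix}.
\end{equation}
The Schur complement of the first entry is $-\frac\varkappa2{\rm Id}-(q+1)\mathbf 1\mathbf 1^t$, which is negative definite.
\end{proof}

\section{The graph and its components}\label{graph}
\begin{definition}
The graph $\Gamma_S$ has vertex set $S^c$. Two vertices $h,k$ are joined if $(h,k,\ell)$ is resonant for some $\ell\neq0$.
\end{definition}
The relation is symmetric, since $(k,h,-\sigma_\ell\ell)$ is resonant whenever $(h,k,\ell)$ is. All that we need to know about $\Gamma_S$ is in the next statement.

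\begin{theorem}\label{comp}
Let $S$ be generic, let $\CC$ be a connected component of $\Gamma_S$, and fix a root $k_0\in\CC$. Then $\CC$ has at most $2n$ vertices. There are colored vectors $L(k)$, $k\in\CC$, with signs $\sigma(k)$, such that $L(k_0)=0$, $|L(k)|_1\le4nq$ and
\begin{gather}
\hat k+\hat\pi(L(k))=\sigma(k)\,\hat k_0\quad\text{for all }k\in\CC,\label{root}\\
L(h)=\ell+\sigma_\ell L(k),\quad\sigma(h)=\sigma_\ell\,\sigma(k)\quad\text{for all resonant }(h,k,\ell)\text{ in }\CC.\label{cocycle}
\end{gather}
In all but finitely many components, $\sigma\equiv1$ and there are at most $n+1$ vertices.
\end{theorem}
\begin{proof}See \S\ref{proofcomp}.\end{proof}

\section{The equations of the root}\label{equations}
Let $b$ be colored and suppose that $\hat h+\hat\pi(b)=\sigma_b\hat k$. Then $h=\sigma_bk-\pi(b)$. Substituting this in the last coordinate gives $E_b(k)=0$, where
\begin{equation}\label{E}
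E_b(k):=2(k,\pi(b))-\eta(b)|k|^2-\sigma_b\Big(|\pi(b)|^2+\sum_ib_i|v_i|^2\Big).
\end{equation}
We call $E_b(k)=0$ the \emph{equation of $b$}. For red $b$ one can also write
\begin{equation}\label{Ered}
E_b(k)=|k|^2+|k+\pi(b)|^2+\sum_ib_i|v_i|^2 .
\end{equation}

\begin{example}\label{special}
For all $i,j$,
$$E_{e_i-e_j}(k)=2(k-v_i,v_i-v_j),\qquad E_{-e_i-e_j}(k)=2(k-v_i,k-v_j).$$
Thus $k=v_i$ solves all these equations as $j$ varies, however large $m$ is.
\end{example}

We shall use repeatedly the following fact: if $b^1,\dots,b^l$ are linearly independent, then $v\mapsto(\pi(b^1),\dots,\pi(b^l))$ maps onto $(\R^n)^l$.

\begin{constraint}\label{c2}
For every small family $b^0,\dots,b^l$ with $b^1,\dots,b^l$ independent and $b^0=\sum_{j\ge1}\lambda_jb^j$, the set $S$ avoids $|\pi(b^0)|^2-\sum_{j\geq1}\lambda_j|\pi(b^j)|^2$.
\end{constraint}

\begin{lemma}\label{color}
A small set of non--zero vectors of the same color, whose equations have a common solution, is linearly independent.
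\end{lemma}
\begin{proof}
Let $b^1,\dots,b^l$ be a maximal independent subset, and let $b^0=\sum\lambda_jb^j$ be any element of the set. Since the signs are equal, all the terms of \eqref{E} which are linear in $b$ cancel from $E_{b^0}-\sum\lambda_jE_{b^j}$. What remains is, up to sign, the polynomial of Constraint \ref{c2}. It vanishes at $S$, hence identically. So $|\sum\lambda_jp_j|^2=\sum\lambda_j|p_j|^2$ for all $p_j\in\R^n$. This forces $\lambda_i\lambda_j=0$ for $i\ne j$ and $\lambda_j^2=\lambda_j$. As $b^0\ne0$, it is one of $b^1,\dots,b^l$.
\end{proof}

\section{Overdetermined systems}\label{over}
Let $b^0,\dots,b^n$ be linearly independent colored vectors, numbered so that $b^0$ is red unless all are black. Subtract $E_{b^0}$ from $E_{b^j}$ for each red $b^j$ with $j\geq1$. The equations with $j\ge1$ become a linear system
\begin{equation}\label{linear}
2(k,\pi(c^j))=F_j(v),\qquad j=1,\dots,n .
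\end{equation}
Here $c^j$ is $b^j$ or $b^j-b^0$, and $F_j$ is a linear combination of scalar products of the sites. The $c^j$ are independent, so $\delta(v):=\det(\pi(c^1),\dots,\pi(c^n))$ is a non--zero polynomial. Where $\delta\ne0$, the system \eqref{linear} has a unique solution $k=Y(v)$, and $\delta Y$ is a polynomial.

\begin{constraint}\label{c3}
For every small family $b^0,\dots,b^n$ as above, the set $S$ avoids the polynomials $\delta$ and $\delta^2E_{b^0}(Y)$.
\end{constraint}

\begin{proposition}\label{key}
If $E_{b^0}(Y(v))$ vanishes identically, then $Y(v)\equiv v_i$ for some $i$.
\end{proposition}
\begin{proof}
By hypothesis $Y(v)$ solves all $n+1$ equations whenever $\delta(v)\ne0$. We denote the coordinates of $\R^n$ by upper indices $\mu$ and put $v^\mu=(v^\mu_1,\dots,v^\mu_m)\in\R^m$. To \emph{stretch} $v$ is to replace $v^1$ by $tv^1$, with $t\neq0$ real. This multiplies $\delta$ by $t$.
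\smallskip

\emph{Case 1: $b^0$ is red.} Since $Y(v)$ is real, \eqref{Ered} shows that $\sum_ib^0_i|v_i|^2\le0$ for a dense set of $v$. So $b^0$ has no positive entry, and $b^0=-e_i-e_j$, possibly with $i=j$. By Example \ref{special},
\begin{equation}\label{sphere}
\sum_{\mu=1}^n(Y^\mu-v_i^\mu)(Y^\mu-v_j^\mu)=0 .
\end{equation}
Fix $v$ with $\delta(v)\ne0$ and stretch it. As a system for $(tk^1,k^2,\dots,k^n)$, \eqref{linear} has a matrix independent of $t$ and a right hand side affine in $t^2$. Its solution is therefore
$$Y^1=\alpha^1t+\beta^1t^{-1},\qquad Y^\mu=\alpha^\mu t^2+\beta^\mu\quad(\mu\ge2),$$
with $\alpha,\beta\in\R^n$ independent of $t$. Insert this in \eqref{sphere}, where $v_i^1,v_j^1$ have become $tv_i^1,tv_j^1$. The coefficients of $t^4$ and $t^{-2}$ are $\sum_{\mu\ge2}(\alpha^\mu)^2$ and $(\beta^1)^2$. Hence $\alpha^\mu=0$ for $\mu\ge2$, and $\beta^1=0$. The coefficient of $t^2$ is then $(\alpha^1-v_i^1)(\alpha^1-v^1_j)$, and taking $t=1$ shows that $\alpha^1=Y^1(v)$.

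So the product of the rational functions $Y^1-v_i^1$ and $Y^1-v_j^1$ is zero, and one of them is zero, say the first. The system \eqref{linear} is invariant under permutations of the coordinates of $\R^n$. Therefore $Y^\mu\equiv v_i^\mu$ for every $\mu$.
\smallskip

\emph{Case 2: all the vectors are black.} Define $\Lambda,f:\R^m\to\R^{n+1}$ by
$$\Lambda_j(\theta)=(b^j,\theta),\qquad f_j(\theta)=(b^j,\theta)^2+\sum_ib^j_i\theta_i^2,\qquad j=0,\dots,n.$$
The equations read $2\sum_\mu k^\mu\Lambda(v^\mu)=\sum_\mu f(v^\mu)$. They are solvable for a dense set of $v$, so that identically
$$\det\Big(\Lambda(v^1),\dots,\Lambda(v^n),\sum_\mu f(v^\mu)\Big)=0 .$$
Stretch $v$. The coefficient of $t^3$ gives $\det(\Lambda(v^1),\dots,\Lambda(v^n),f(v^1))=0$. Since $\Lambda$ is onto, the $n-1$ middle columns are arbitrary. Hence $\Lambda(\theta)$ and $f(\theta)$ are linearly dependent for every $\theta$.

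In other words, the rational function $T:=f_j/(2\Lambda_j)$ does not depend on $j$. As $\Lambda_0$ and $\Lambda_1$ are coprime, $T$ is a linear form. The point $(T(v^1),\dots,T(v^n))$ solves the equations, so it is $Y(v)$. It remains to show that $T(\theta)=\theta_i$ for some $i$.

The diagonal form $\sum_ib^j_i\theta_i^2=\Lambda_j(2T-\Lambda_j)$ has rank at most $2$. Since $\eta(b^j)=0$, we get $b^j=g(e_i-e_l)$ for some $g\ne0$ and $i\ne l$, and then
$$2T(\theta)=g(\theta_i-\theta_l)+\theta_i+\theta_l .$$
Thus the coefficients of $T$ add up to $1$ and vanish outside the support of $b^j$, for each $j$. Being independent, $b^0$ and $b^1$ have different two--element supports. So $T$ has a single non--zero coefficient, which equals $1$.
\end{proof}

\begin{corollary}\label{rank}
Let $S$ be generic. A small, linearly independent family of colored vectors, whose equations have a common solution $k\notin S$, has at most $n$ elements.
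\end{corollary}
\begin{proof}
Suppose that it contains $n+1$ vectors $b^0,\dots,b^n$. By Constraint \ref{c3}, $\delta(S)\ne0$, so $k=Y(S)$. Then $\delta^2E_{b^0}(Y)$ vanishes at $S$, hence identically. Proposition \ref{key} gives $k\in S$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{comp}}\label{proofcomp}
Choose a subtree of $\CC$ which contains $k_0$ and has $\min(\#\CC,2n+1)$ vertices. Put $L(k_0)=0$ and $\sigma(k_0)=1$. For each child $h$ of a vertex $k$, choose a resonant triple $(h,k,\ell)$ and define $L(h),\sigma(h)$ by \eqref{cocycle}.

By induction, \eqref{triple} gives \eqref{root} on the tree. The first coordinate of \eqref{root} says that $L(k)$ is colored, with sign $\sigma(k)$. So $L(k)$ determines $k$, and the vectors $L(k)$ with $k\ne k_0$ are distinct and non--zero. They are signed sums of the at most $2n$ chosen edges. Hence $|L(k)|_1\le4nq$, and they form a small family. All their equations are solved by $k_0\notin S$.

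By Lemma \ref{color} and Corollary \ref{rank}, the non--zero $L(k)$ of each color are independent and at most $n$ in number. If none is red, the tree has at most $n+1\le2n$ vertices. If one is red, it is independent of the black ones, which lie in $\ker\eta$. There are then at most $n-1$ non--zero black ones, and the tree has at most $1+(n-1)+n=2n$ vertices. In both cases the tree has fewer than $2n+1$ vertices, so it spans $\CC$.

Now let $(h,k,\ell)$ be any resonant triple in $\CC$, where $h=k$ is allowed. Put $c=\ell-L(h)+\sigma_\ell L(k)$. This vector is built from $\ell$ and at most $2n-1$ tree edges, each used at most twice, so it is small. By \eqref{triple} and \eqref{root},
$$\hat\pi(c)=\big(\sigma_\ell\,\sigma(k)-\sigma(h)\big)\hat k_0 .$$
Lemma \ref{cone} gives $c=0$, and both identities in \eqref{cocycle} follow.

Finally, if some $L(k)$ is red then $\CC$ contains a resonant triple $(h,k,\ell)$ with $\ell$ red. For such a triple $|h|^2+|k|^2=-\sum_i\ell_i|v_i|^2\le2qV^2$. Only finitely many components contain one. \qed

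\section{Proof of Theorem \ref{main}}\label{final}
Choose a root in every component. Theorem \ref{comp} then defines $\sigma(k)$ and $L(k)=(L^{(i)}(k))_{i\le m}$ on all of $S^c$. Until the last paragraph of the proof we assume that
\begin{equation}\label{extra}
e^{4nqs}\e\le\epsilon_0 .
\end{equation}
This holds for every $s$ once $\e$ is small. It follows from \eqref{param} when $8nqs\le\log2$; the construction in \cite{PP} also takes $s$ small.

\subsection{The change of variables}
Define $\Psi_\xi:(x,y,w)\mapsto(u,\bar u)$ by
\begin{equation}\label{Psi}
I=\xi+y+\sum_{k\in S^c}L(k)|z_k|^2,\qquad u_{v_i}=\sqrt{I_i}\,e^{\ii x_i},\qquad u_k=e^{-\ii(L(k),x)}z_k ,
\end{equation}
with the opposite phases for $\bar u$. Set $\Phi_\xi:=\phi^1\circ\Psi_\xi$. The map $\Psi_\xi$ is injective. It is symplectic because $\ii\,du_{v_i}\wedge d\bar u_{v_i}=dI_i\wedge dx_i$ and
$$\ii\,du_k\wedge d\bar u_k=\ii\,dz_k\wedge d\bar z_k-d|z_k|^2\wedge(L(k),dx),\qquad k\in S^c .$$

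The only purpose of the last constraint is to reach the whole range $r<\e/2$, rather than $r<c(n,q)\,\e$.

\begin{constraint}\label{c4}
For every edge $\ell\neq0$ and every $k\in\Z^n$ with $|k|<16nq$, the set $S$ avoids $E_\ell(k)$, regarded as a polynomial in $v$.
\end{constraint}

None of these polynomials is zero. Indeed $|\pi(\ell)|^2+\sum\ell_i|v_i|^2$ vanishes identically only for $\ell=0$ and $\ell=-e_i$, and $-e_i$ is not colored. So the normal sites with $|k|<16nq$ are isolated vertices and have $L(k)=0$. Since $2p>1$, it follows that $|L(k)|_1\le\frac14|k|^{2p}$ for all $k\in S^c$.

Consider the complex domain
$$\mathcal D:=\big\{\xi\in\C^m:\ |\xi_i-\tfrac34\e^2|<\tfrac38\e^2\big\}\times D(s,\e/2).$$
On $\mathcal D$ we have $|I_i-\xi_i|\le|y_i|+\frac14\|w\|^2\le\frac5{16}\e^2$. Hence ${\rm Re}\,I_i>\frac1{16}\e^2$ and $|I_i|<\frac32\e^2$, and \eqref{Psi} is analytic on $\mathcal D$. By \eqref{param} and \eqref{extra},
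$$\|(u,\bar u)\|^2\le\tfrac32m\e^2V^{2p}e^{2s+2aV}+\tfrac14e^{8nqs}\e^2<\tfrac34\epsilon_0^2+\tfrac14\epsilon_0^2 .$$
So $\Psi_\xi$ takes values in $B_{\epsilon_0}$, and $\Phi_\xi$ in $B_{2\epsilon_0}$.

\subsection{The normal form and its blocks}
Give degree $2$ to $y$ and degree $1$ to $w$, so that $I-\xi$ has degree $2$. With $\tilde\Omega_k$ as in item ii),
$$K\circ\Psi_\xi=\sum_i|v_i|^2(\xi_i+y_i)+\sum_{k\in S^c}\tilde\Omega_k|z_k|^2 .$$
Substitute \eqref{Psi} in Proposition \ref{expand}. The harmonic attached to $(h,k,\ell)$ becomes $\pm(\ell-L(h)+\sigma_\ell L(k))$, which is zero by \eqref{cocycle}. The part of $Z\circ\Psi_\xi$ of degree at most $2$ is therefore $A_{q+1}(\xi)+(\nabla A_{q+1}(\xi),y)+\tilde{\mathcal Q}$, where
$$\tilde{\mathcal Q}:=\sum_{k}(\nabla A_{q+1}(\xi),L(k))|z_k|^2+\sum_{\ell\ {\rm black}}\gamma_\ell(\xi)z_h\bar z_k+\frac12\sum_{\ell\ {\rm red}}\gamma_\ell(\xi)(z_hz_k+\bar z_h\bar z_k).$$
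We set $\omega_i(\xi):=|v_i|^2+\partial_{\xi_i}A_{q+1}(\xi)$. Item i) follows from Lemma \ref{twist}, and item ii) from Theorem \ref{comp}.

For $h,k$ in a component $\CC$, put $\ell_{hk}:=L(h)-\sigma(h)\sigma(k)L(k)$. By \eqref{root}, this vector is colored and satisfies \eqref{triple}. By \eqref{cocycle}, no other $\ell$ can make $(h,k,\ell)$ resonant. Recall that $\gamma_\ell=0$ unless $\ell$ is an edge, and define the real symmetric matrix $M=(M_{hk})_{h,k\in\CC}$ by
$$M_{hk}:=\gamma_{\ell_{hk}}(\xi)\quad(h\ne k),\qquad M_{kk}:=\gamma_0(\xi)+(\nabla A_{q+1}(\xi),L(k)).$$
Let $(\zeta_k,\bar\zeta_k)$ stand for $(z_k,\bar z_k)$ if $\sigma(k)=1$, and for $(\bar z_k,z_k)$ if $\sigma(k)=-1$. The contribution of $\CC$ to $\tilde{\mathcal Q}$ is $\sum_{h,k\in\CC}M_{hk}\bar\zeta_h\zeta_k$. With $\Sigma:={\rm diag}(\sigma(k))$ we obtain
$$\{\tilde{\mathcal Q},\zeta\}=\ii\,\Sigma M\zeta,\qquad\{\tilde{\mathcal Q},\bar\zeta\}=-\ii\,\Sigma M\bar\zeta .$$

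So each component gives two blocks $\pm\Sigma M$, homogeneous of degree $q$ in $\xi$ and of dimension $\#\CC\le2n$. They depend only on the set $\{L(k)\}_{k\in\CC}$, for which there are finitely many possibilities. For all but finitely many components, $\Sigma={\rm Id}$ and $\#\CC\le n+1$. This proves iii).

\subsection{The perturbation}
In what follows, constants may depend on $s$ and $S$, but not on $r$ or $\e$.

\begin{lemma}\label{estimate}
Let $F$ have order $N$, and let $g$ be the part of degree at least $j$ of $f:=F\circ\Psi_\xi$. Then $\|X_g\|^\lambda_{s,r}\le C\e^{N-j}r^{j-2}$.
\end{lemma}
\begin{proof}
On $\mathcal D$, both $\Psi_\xi$ and $\partial_x\Psi_\xi$ have norm $O(\e)$, and $\partial_y\Psi_\xi$ has norm $O(\e^{-1})$. Moreover
$$\partial_{z_k}f=e^{-\ii(L(k),x)}\partial_{u_k}F+\bar z_k\,(L(k),\partial_yf),$$
and similarly for $\bar z_k$. Since the $L(k)$ are bounded, we get
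$$|\partial_xf|+\e^2|\partial_yf|+\e\|\partial_wf\|\le C\e^N\quad\text{on }\mathcal D .$$
The part of $f$ of degree $l$ is the mean of $t^{-l}f(x,t^2y,tw)$ over $|t|=1$, so it satisfies the same bound. Hence so does $g$, with a larger constant.

Evaluate $\partial_xg$, $\partial_yg$, $\partial_wg$ at $(x,t^2y,tw)$ and divide by $t^j$, $t^{j-2}$, $t^{j-1}$ respectively. The quotients are holomorphic in $|t|\le1$. The maximum principle, applied at $t=2r/\e$, gives
$$|\partial_xg|+r^2|\partial_yg|+r\|\partial_wg\|\le C\e^N(r/\e)^j\quad\text{on }D(s,r).$$
This is the required bound for the supremum. It holds for all complex $\xi$ at distance less than $\e^2/8$ from $A_{\e^2}$, so Cauchy's estimate gives the Lipschitz part.
\end{proof}

The part of degree $0$ of $R_1\circ\Psi_\xi$ is a combination of harmonics $e^{\ii(c,x)}$ with $|c|_1\le2q+4$. Conservation of mass and momentum gives $\eta(c)=0$ and $\pi(c)=0$. By Lemma \ref{cone}, this part depends on $\xi$ alone.

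Discarding the functions of $\xi$, we see from \eqref{birk} that $\tilde P$ is the sum of three terms: the part of degree at least $3$ of $Z\circ\Psi_\xi$, the part of degree at least $1$ of $R_1\circ\Psi_\xi$, and $R_2\circ\Psi_\xi$. Lemma \ref{estimate} yields
$$\|X_{\tilde P}\|^\lambda_{s,r}\le C\big(\e^{2q-1}r+\e^{2q+3}r^{-1}+\e^{2q+6}r^{-2}\big).$$
For $r>\e^3$ the third term is smaller than the second. This proves iv).

It remains to consider the case in which \eqref{extra} fails, where the statement is trivial. Indeed $\e$, and with it every $r>\e^3$, is then bounded below by a positive constant depending on $s$. So iv) only asks that $X_{\tilde P}$ be bounded. Take $L=0$ in \eqref{Psi}; this map sends $\mathcal D$ into $B_{\epsilon_0}$ by \eqref{param} alone. Keep the same $\omega$, set $\tilde{\mathcal Q}=0$, and put all the other terms in $\tilde P$. Lemma \ref{estimate} with $j=0$ gives the bound. \qed

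\begin{remark}\label{mass}
The normalization of \cite{PP} is obtained by subtracting from $H$ the mass multiplied by $\gamma_0(\xi)$. In the new variables the mass is $\sum_i(\xi_i+y_i)+\sum_k\sigma(k)|z_k|^2$. So $\omega_i$ becomes $\omega_i-\gamma_0$, the block $\Sigma M$ becomes $\Sigma M-\gamma_0\,{\rm Id}$, and items ii)--iv) are unaffected. Item i) also persists. At $\xi=e_1$ one subtracts $\varkappa^{-1}\nabla\gamma_0=(q+1,\varkappa,\dots,\varkappa)$ from each row of \eqref{hess}. The result is a triangular matrix with diagonal $(-q,-\varkappa/2,\dots,-\varkappa/2)$.
\end{remark}

\end{document}
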